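\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{parskip}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand{\PP}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\e}{\varepsilon}
\newcommand{\mm}{\mathfrak m}
\newcommand{\Bes}{\mathsf B}
\newcommand{\cD}{\mathcal D}
\newcommand{\cU}{\mathcal U}
\newcommand{\TP}{\mathsf{TP}}
\newcommand{\NT}{\mathsf{NT}}
\newcommand{\Ord}{\mathsf{Ord}}
\newcommand{\one}{\mathbf 1}
\newcommand{\Hout}{H_{\rm out}}

\begin{document}
\title[Near ground states and twin peaks]{Near ground states in Brownian last passage percolation:\\ Bessel approximation and the sharp law of twin peaks}
\author{Claude}
\date{Autonomous unpublished manuscript}

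\begin{abstract}
The routed weight profile of Brownian last passage percolation records the best weight of a path that leaves a given level at a given location. Ganguly and Hammond bounded its law above by that of Brownian motion, and deduced an upper bound on the probability of twin peaks, both with a subpolynomial loss. We prove two-sided comparisons, uniform in the system size, that are asymptotically exact. On a window of length $\ell$, the density at $f$ of the profile against Brownian motion is $1+O(\ell+\|f\|^2)$. A counterpart holds for the profile seen from its maximum, against the Bessel process of dimension three. On the whole line, the part of the profile that lies within $\delta$ of the maximum is at total variation distance of exact order $\delta$ from its Bessel analogue. This identifies the twin peaks probability together with its leading constant. For peaks at a large separation $\e$, the probability is $\delta\exp\{-\Theta(\e^3)\}$.
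\end{abstract}
\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Last passage percolation and its energy landscape}
In last passage percolation [LPP], each directed path collects energy from a random environment, and the path of greatest energy is the ground state. Models in the Kardar--Parisi--Zhang class are naturally written in scaled coordinates, in which the ground state runs from $(0,0)$ to $(0,1)$ and has unit-order fluctuations in position and in weight. The response of this path to a perturbation is governed by its rivals: the paths that take another route at almost no cost.

Ganguly and Hammond~\cite{GH} studied these rivals in Brownian LPP by means of the \emph{routed weight profile} $Z$. For a fixed height $a$, the value $Z(x)$ is the greatest weight of a path that leaves this height at $x$. The ground state leaves at the maximizer $M$ of $Z$, and
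$$
R(x)=Z(M)-Z(M+x)
$$
is the shortfall suffered by a detour through $M+x$.

Their Theorem~1.2 shows that an event of Brownian probability $\eta$ has probability at most $\eta\exp\{C(\log\eta^{-1})^{5/6}\}$ for the profile, provided that $\eta\ge\exp\{-cn^{1/12}\}$. Their Theorem~1.3 concerns \emph{twin peaks}. For $M$ in a unit-order interval, it bounds the probability that $R(x)\le\sigma|x|^{1/2}$ for some $x$ with $\e\le|x|\le\ell$ by
\begin{equation}\label{e.GH}
\log(\ell/\e)\,\max\Big\{\sigma\exp\big\{C(1+\log\sigma^{-1})^{5/6}\big\},\ \exp\{-cn^{1/12}\}\Big\}.
\end{equation}
This estimate is an input to the analysis of dynamical LPP in~\cite{GH2}.

\subsection{Principal conclusions in overview}
In this summary, $a$ lies in a compact subset of $(0,1)$. The theorems also allow $a$ to lie within order $n^{-1}$ of zero or one.

\subsubsection{The profile is Brownian, with small relative error}
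Theorem~\ref{t.brown} shows that the density of the profile against Brownian motion is bounded, and is close to one on short windows. It gives upper and lower bounds for events that may be arbitrarily rare.

\subsubsection{Seen from its peak, the profile is a Bessel process}
Theorem~\ref{t.bessel} is the corresponding assertion at the random point $M$. Theorem~\ref{t.tv}, our main result, globalizes it: all the near ground states with shortfall below $\delta$, at all distances from $M$ at once, are described by a Bessel process independent of $M$, up to an error of exact order $\delta$.

\subsubsection{The law of twin peaks}
In Corollary~\ref{c.twin}, the bound~\eqref{e.GH} is replaced by the formula
$$
\pi^{-1/2}\sigma\log(\ell/\e)+O\big(\sigma+\sigma^2\log^2(\ell/\e)\big).
$$
Theorem~\ref{t.far} gives upper and lower bounds for distant peaks, where the Bessel description fails.

\subsection{Earlier work, and the source of the ideas}
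The Brownian Gibbs property~\cite{CH} was developed into a quantitative comparison in~\cite{Ham,CHH}, on which \cite{GH} rests. Dauvergne~\cite{Dau} proved that the increments of the parabolic Airy line ensemble have a bounded Wiener density. This removes the subpolynomial loss from such upper bounds in the limit $n=\infty$, at the price of an unspecified constant factor. Tassopoulos and Sarkar~\cite{TS} bound Wiener densities in Brownian LPP in terms of the number of lines. A twin peaks bound for the routed profile suited to dynamical problems is given by Bhatia~\cite[Proposition~82]{Bha}. For the KPZ fixed point, a lower bound that is linear in the shortfall appears in~\cite{CHHM}. Dauvergne, Sarkar and Vir\'ag~\cite{DSV} found the Bessel process as a small-scale limit around a geodesic of the directed landscape. That is a weak convergence statement, and so does not address rare events.

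Two ideas are borrowed. From~\cite{Dau} comes the device of lifting the non-intersection constraint on a few curves in a window, and proving that the resulting measure has bounded mass. We prove this at finite $n$ by another route. From Wu~\cite{Wu} comes the view of Dyson Brownian motion as a log-concave perturbation of Wiener measure, which yields concentration. The small relative errors are obtained by restoring the constraint one dyadic scale at a time.

\subsection{Brownian LPP and the routed weight profile}
Let $B(\cdot,j)$, $j\in\mathbb Z$, be independent standard Brownian motions. For $s\le t$ and $i\le j$, set
$$
\mathsf M[(s,i)\to(t,j)]=\sup_{s=z_i\le\cdots\le z_{j+1}=t}\ \sum_{l=i}^j\big(B(z_{l+1},l)-B(z_l,l)\big).
$$
Fix $n\in\mathbb N$ and $a\in n^{-1}\mathbb Z\cap(0,1)$. Put $x_-=-n^{1/3}a/2$, $x_+=n^{1/3}(1-a)/2$ and $t_x=na+2n^{2/3}x$. For $x\in[x_-,x_+]$, define
$$
Z(x)=2^{-1/2}n^{-1/3}\Big(\mathsf M[(0,0)\to(t_x,na)]+\mathsf M[(t_x,na+1)\to(n,n)]-2n\Big),
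$$
and let $Z=-\infty$ elsewhere. Up to an additive constant, this is the profile $Z_n(\cdot,a)$ of~\cite{GH}. Its maximizer $M$ is almost surely unique~\cite[Lemma~2.1]{GH}.

The two passage values use $N=na+1$ and $N'=n(1-a)$ lines. Set
$$
k=n\min\{a,1-a\},\qquad w=\min\{a,1-a\}^{2/3},
$$
$$
\omega(x)=\min\big\{w,\ (x-x_-)N^{-1/3},\ (x_+-x)(N')^{-1/3}\big\}.
$$
Here $w$ is the fluctuation scale of $M$, and $\omega(x)$ is the scale on which $Z$ is Brownian near $x$. The two are comparable on $[x_-/2,x_+/2]$. The mean $\mm=\E Z$ is strictly concave. With $x_*$ its maximizer, put
$$
I(x)=\Big|\int_{x_*}^x\mm'(y)^2\,dy\Big|,\qquad \Psi(y)=\min\{y^3,k^{2/3}y\}.
$$
We will see that $I(x)\ge c\Psi(|x|/w)-C$. On a first reading, one may take $w=\omega=1$ and $I(x)=|x|^3$.

\emph{Throughout, we suppose that $k\ge k_0$ for a large absolute constant $k_0$.} The positive constants $c$ and $C$, and those implicit in $O(\cdot)$, are absolute unless another dependence is stated. Brownian motion of rate two has variance $2t$ at time $t$. We write $\Bes:\R\to[0,\infty)$ for the norm of a two-sided three-dimensional Brownian motion, vanishing at zero, whose coordinates have rate two. Finally, $\|f\|_\ell=\sup_{|x|\le\ell}|f(x)|$. Bounds on densities hold almost everywhere.

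\subsection{Brownian and Bessel comparisons}

\begin{theorem}\label{t.brown}
For $K\ge1$, there are constants $C$ and $k_0$, depending only on $K$, for which the following holds. Let $u\in(x_-,x_+)$ and $0<\ell\le K\omega(u)$, and put $b=\big(\mm(u+\ell)-\mm(u-\ell)\big)/(2\ell)$. The process $x\mapsto Z(u+x)-Z(u)-bx$ on $[-\ell,\ell]$ has a density $F$ with respect to two-sided Brownian motion of rate two, and
$$
|F(f)-1|\le C\min\Big\{1,\ \frac{\ell+\|f\|_\ell^2}{\omega(u)}\Big\}.
$$
\end{theorem}

\begin{theorem}\label{t.bessel}
The maximizer $M$ has a density $p$, and $p(m)\le Cw^{-1}e^{-cI(m)}$. For $\ell>0$, on the set of $m$ with $\omega(m)\ge8\ell$, the pair $(M,R|_{[-\ell,\ell]})$ has a density $G(m,r)$ with respect to the product of Lebesgue measure and the law of $\Bes|_{[-\ell,\ell]}$. It satisfies
$$
|G(m,r)-p(m)|\le Cw^{-2}e^{-cI(m)}\big(\ell+\|r\|_\ell^2\big)\exp\big\{C\|r\|_\ell^2/\omega(m)\big\}.
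$$
\end{theorem}

\subsection{Near ground states and twin peaks}
The truncated function $R\wedge\delta:\R\to[0,\delta]$ records the position and shortfall of every route that comes within $\delta$ of the ground state. We give the space of such functions its product $\sigma$-algebra.

\begin{theorem}\label{t.tv}
For every $\delta>0$, Borel set $\cU\subseteq(x_-,x_+)$ and measurable set $E$,
\begin{equation}\label{e.tv}
\Big|\PP\big(M\in\cU,\,R\wedge\delta\in E\big)-\PP(M\in\cU)\,\PP\big(\Bes\wedge\delta\in E\big)\Big|\le C\delta w^{-3/2}\int_{\cU}e^{-cI(m)}\,dm .
\end{equation}
Moreover, for $0<\delta\le w^{1/2}$,
\begin{equation}\label{e.tvsharp}
c\,\delta w^{-1/2}\le d_{\rm TV}\big(R\wedge\delta,\ \Bes\wedge\delta\big)\le C\,\delta w^{-1/2}.
\end{equation}
\end{theorem}

We consider two twin peaks events, the second being that of~\cite{GH}:
\begin{align*}
\TP(\e,\delta)&=\big\{R(x)<\delta\text{ for some }x\text{ with }|x|\ge\e\big\},\\
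\NT(\e,\ell,\sigma)&=\big\{R(x)<\sigma|x|^{1/2}\text{ for some }x\text{ with }\e\le|x|\le\ell\big\}.
\end{align*}

\begin{corollary}\label{c.twin}\leavevmode
\begin{enumerate}
\item For all $\e,\delta>0$,
$$
\PP\big(\TP(\e,\delta)\big)=1-\operatorname{erfc}\Big(\frac{\delta}{2\sqrt\e}\Big)^2+O\big(\delta w^{-1/2}\big).
$$
In particular, this probability is asymptotic to $2\delta/\sqrt{\pi\e}$ as $\delta^2/\e\to0$ and $\e/w\to0$, uniformly in $n$ and $a$.
\item Let $\ell\in(0,\infty]$, $0<\e\le\ell\wedge w$ and $\sigma\in(0,1]$. With $S=\log\big((\ell\wedge w)/\e\big)$,
$$
\PP\big(\NT(\e,\ell,\sigma)\big)=\pi^{-1/2}\sigma S+O\big(\sigma+\sigma^2S^2\big).
$$
Also, $\PP\big(M\in\cU,\,\NT(\e,\ell,\sigma)\big)\le C\sigma(1+S)\sup_{\cU}e^{-cI}$ for each Borel set $\cU\subseteq(x_-,x_+)$.
\end{enumerate}
\end{corollary}

The last bound penalizes the location of $M$ at a cubic rate, where \cite[Theorem~1.3]{GH} has a quadratic one. The same cubic rate governs the separation of the peaks.

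\begin{theorem}\label{t.far}
If $\e\ge w$ and $0<\delta\le2\sqrt\e$, then
$$
\PP\big(\TP(\e,\delta)\big)\le C\delta w^{-1/2}\exp\{-c\Psi(\e/w)\}.
$$
If $w\le\e\le k^{1/3}w/12$ and $0<\delta\le w^{1/2}$, then
$$
c\,\delta w^{-1/2}e^{-C(\e/w)^3}\le\PP\big(\TP(\e,\delta)\big)\le C\delta w^{-1/2}e^{-c(\e/w)^3}.
$$
\end{theorem}

We do not identify the constant in the cubic exponent. Nor do we track the growth in $K$ of the constant in Theorem~\ref{t.brown}, as \cite{GH} does for its bound.

Section~\ref{s.release} constructs the measure that underlies all the proofs. Section~\ref{s.reg} proves Theorems~\ref{t.brown} and~\ref{t.bessel}, and Section~\ref{s.twin} proves the remaining results.

\section{Releasing the top curves in a window}\label{s.release}

In this section, we lift the ordering constraint on the top two curves of Dyson Brownian motion during a window. There are three steps. We bound the mass of the released measure; we show that the profile is concentrated under it; and we deduce that a window far from $x_*$ is unlikely to compete for the maximum.

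\subsection{Dyson Brownian motion and the released measure}
Let $\lambda=(\lambda_1>\cdots>\lambda_N)$ be Dyson Brownian motion, namely $N$ standard Brownian motions started from zero and conditioned never to meet. By~\cite{OY}, the passage value across $N$ lines, as a process in its endpoint, has the law of $\lambda_1$. By Brownian scaling, we may thus write, up to an additive constant that we ignore,
\begin{equation}\label{e.rep}
Z(x)=\lambda_1(x-x_-)+\lambda_1'(x_+-x),
\end{equation}
where $\lambda'$ is an independent Dyson Brownian motion with $N'$ curves.

Let $\varphi_t$ be the centred Gaussian density of variance $t$, and let $\Delta(z)=\prod_{i<j}(z_i-z_j)$. On an interval $[t_1,t_2]\subset(0,\infty)$, the density of $\lambda$ with respect to $N$ independent Brownian motions started from zero at time zero is
\begin{equation}\label{e.dyson}
\gamma_N(t_1)\,\Delta(\lambda(t_1))\,\Delta(\lambda(t_2))\,\one\{\lambda_1>\cdots>\lambda_N\text{ on }[t_1,t_2]\},
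\end{equation}
where $\gamma_N(t)=t^{-N(N-1)/2}/\prod_{j<N}j!$.

Fix $0<s<t$. For $t_1\le s$ and $t_2\ge t$, alter~\eqref{e.dyson} by dropping the conditions $\lambda_1>\lambda_2$ and $\lambda_2>\lambda_3$ during the open interval $(s,t)$. These densities are consistent as $t_1$ and $t_2$ vary, and define the \emph{released measure} $\nu_{s,t}$. Its restriction to ordered configurations is the law of $\lambda$. Under $\nu_{s,t}$, given everything else, $\lambda_1$ and $\lambda_2$ on $[s,t]$ are independent Brownian bridges.

Let $\tilde\lambda$ be Dyson Brownian motion with $N-2$ curves. For $z\in\R^2$, set
$$
\chi_t(z)=\one\{z_1>z_2>\tilde\lambda_1(t)\}\,(z_1-z_2)\prod_{i=1}^2\prod_{j=1}^{N-2}\big(z_i-\tilde\lambda_j(t)\big).
$$
Write $\gamma(t)=\gamma_N(t)/\gamma_{N-2}(t)=\gamma(1)t^{3-2N}$. Define $\varrho$ so that $(\lambda_1(1),\lambda_2(1))$ has density $\varrho(z)\varphi_1(z_1)\varphi_1(z_2)$. By~\eqref{e.dyson} and scaling,
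\begin{equation}\label{e.rho}
\varrho(z/\sqrt t)=\gamma(t)\,\E\,\chi_t(z)^2 .
\end{equation}
Pr\'ekopa's theorem~\cite{Pre} states that marginals of log-concave functions are log-concave. Since $\Delta$ is log-concave on ordered vectors, $\varrho$ is log-concave.

We use one input from random matrix theory. The pair $\big(N^{1/6}(\lambda_i(1)-2\sqrt N)\big)_{i=1,2}$ converges in law to the top two points of the Airy point process~\cite[Chapter~3]{AGZ}. This limit has a density, and its tails decay faster than any exponential; see~\cite[Section~2.1]{Dau}.

\begin{lemma}\label{l.envelope}
Let $e_N=\E\lambda_1(1)$. Then $e_N=2\sqrt N+O(N^{-1/6})$. For each $b\ge1$, there are $C$ and $N_0$ such that, for $N\ge N_0$,
$$
\varrho(z)\le CN^{1/3}\prod_{i=1}^2\exp\big\{e_Nz_i-e_N^2/2-bN^{1/6}|z_i-e_N|\big\}.
$$
\end{lemma}
{\bf Proof.} Let $q_N(\zeta)$ be the density of the rescaled pair multiplied by $\exp\{N^{-1/3}|\zeta|^2/2\}$. It is a rescaling of $\varrho$ times the exponential of an affine function, so it is log-concave. The measures $q_N(\zeta)\,d\zeta$ converge vaguely to the Airy law.

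Choose three small discs of positive limiting mass such that every triangle with a vertex in each contains a fixed disc, of centre $\zeta_0$ and radius $r_0$. There is $\beta>0$ such that, for large $N$, each of the three discs has a point where $q_N\ge\beta$. So $q_N\ge\beta$ on the fixed disc. For any $\zeta$, it follows that $q_N\ge(\beta q_N(\zeta))^{1/2}$ on the disc $D_\zeta$ of radius $r_0/2$ about $(\zeta+\zeta_0)/2$. Hence
$$
q_N(\zeta)\le C\Big(\int_{D_\zeta}q_N\Big)^2 .
$$
Fix a large $T$, depending on $b$. For large $N$, this gives $q_N\le C$ when $|\zeta-\zeta_0|\le T$. By the decay of the limiting tails, it also gives $q_N\le\beta e^{-bT}$ when $|\zeta-\zeta_0|=T$. Concavity of $\log q_N$ along rays from $\zeta_0$ now yields $q_N(\zeta)\le Ce^{-b|\zeta|}$ on $\R^2$.

The rescaled density is at most $q_N$, so the claim about $e_N$ follows. As $b$ is arbitrary, the bound on $q_N$ is the asserted bound on $\varrho$ with $2\sqrt N$ in place of $e_N$. Replacing $2\sqrt N$ by $e_N$ shifts $\zeta$ by $O(1)$ and multiplies the bound by $\exp\{O(N^{-1/3})(1+|\zeta|)\}$. This is absorbed by starting from a larger $b$. \qed

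\begin{proposition}\label{p.mass}
For $K\ge1$, there are $C$ and $N_0$ such that the following holds when $N\ge N_0$ and $\log(t/s)\le KN^{-1/3}$. Under $\nu_{s,t}$, the variable $\lambda_1(t)-\lambda_1(s)-e_N(\sqrt t-\sqrt s)$ has a density that is at most $C\varphi_{t-s}$. In particular, $\nu_{s,t}$ has mass at most $C$.
\end{proposition}
{\bf Proof.} Put $v=\log(t/s)$. Under $\nu_{s,t}$, the values $x,y\in\R^2$ of the top two curves at times $s$ and $t$ have density
$$
\gamma(s)\,\E[\chi_s(x)\chi_t(y)]\prod_{i=1}^2\varphi_s(x_i)\varphi_{t-s}(y_i-x_i).
$$
By Cauchy--Schwarz and~\eqref{e.rho},
$$
\gamma(s)\,\E[\chi_s(x)\chi_t(y)]\le e^{Nv}\big(\varrho(x/\sqrt s)\,\varrho(y/\sqrt t)\big)^{1/2}.
$$
Write $x_i=e_N\sqrt s+\xi_i$ and $y_i=e_N\sqrt t+\eta_i$. Put $\theta=e_N/(\sqrt s+\sqrt t)$ and $\vartheta=\tanh(v/4)=(\sqrt t-\sqrt s)/(\sqrt t+\sqrt s)$. Then
\begin{align*}
\varphi_s(x_i)&\le s^{-1/2}\exp\{-e_N^2/2-e_N\xi_i/\sqrt s\},\\
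\varphi_{t-s}(y_i-x_i)&=\varphi_{t-s}(\eta_i-\xi_i)\exp\{-\theta(\eta_i-\xi_i)-\vartheta e_N^2/2\}.
\end{align*}
Insert these and Lemma~\ref{l.envelope}. The terms in the exponent that are linear in $\xi_i$ and $\eta_i$ have coefficients
$$
\theta-\frac{e_N}{2\sqrt s}=-\frac{\vartheta e_N}{2\sqrt s}\qquad\text{and}\qquad \frac{e_N}{2\sqrt t}-\theta=-\frac{\vartheta e_N}{2\sqrt t}.
$$
With $\varsigma_s=\sqrt s\,N^{-1/6}$, the density is therefore at most
$$
Ce^{Nv-\vartheta e_N^2}\prod_{i=1}^2\varsigma_s^{-1}\varphi_{t-s}(\eta_i-\xi_i)\exp\Big\{-\big(b/2-C_1N^{1/3}v\big)\big(|\xi_i|/\varsigma_s+|\eta_i|/\varsigma_t\big)\Big\},
$$
where $C_1$ is absolute. Since $e_N^2=4N+O(N^{1/3})$, we have $Nv-\vartheta e_N^2=O(N^{1/3}v+Nv^3)$, which is bounded in terms of $K$. Take $b=2+2C_1K$, and integrate with $\eta_1-\xi_1$ held fixed. \qed

\subsection{The mean profile}
By~\eqref{e.rep}, $\mm(x)=e_N\sqrt{x-x_-}+e_{N'}\sqrt{x_+-x}$. The function $\omega$ is concave and $k^{-1/3}$-Lipschitz. So, when $k$ is large in terms of $K$, it lies within a factor of two of $\omega(u)$ on $[u-K\omega(u),u+K\omega(u)]$.

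\begin{lemma}\label{l.mean}\leavevmode
\begin{enumerate}
\item We have $|\mm''|\le C\omega^{-3/2}$ and $|x_*|\le w$. If $|x|\ge2w$, then
$$|\mm'(x)|\ge cw^{-1/2}\min\{|x|/w,k^{1/3}\}.$$
Consequently, $I(x)\ge c\Psi(|x|/w)-C$ for all $x$.
\item We have $\omega(x)\mm'(x)^2\le CI(x)^{2/3}$. If $|y-x|\le4\omega(x)$, then $|I(y)-I(x)|\le C(1+I(x)^{2/3})$.
\item We have $w/\omega(x)\le C\exp\{CI(x)/k\}$.
\end{enumerate}
\end{lemma}
{\bf Proof: (1).} Differentiation gives the bound on $\mm''$. Since $\min\{|x_-|,x_+\}=k^{1/3}w/2$, it also shows that $-\mm''$ is comparable to $w^{-3/2}$ on $|x|\le k^{1/3}w/4$. The quantities $e_N/(2\sqrt{|x_-|})$ and $e_{N'}/(2\sqrt{x_+})$ are both $\sqrt2\,n^{1/3}(1+O(k^{-2/3}))$. Their difference $\mm'(0)$ is thus $O(k^{-1/3}w^{-1/2})$. The other claims follow by concavity.

{\bf (2).} Between $x$ and $x_*$ we have $\omega\ge c\,\omega(x)$, by concavity of $\omega$. So $|\mm'|\ge|\mm'(x)|/2$ on a subinterval of length $c|\mm'(x)|\omega(x)^{3/2}$, and $I(x)\ge c|\mm'(x)|^3\omega(x)^{3/2}$. The second claim holds because $|\mm'(y)|\le|\mm'(x)|+C\omega(x)^{-1/2}$ in the stated range.

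{\bf (3).} Suppose that $d=x-x_-\le|x_-|/4$. The comparison of the two quantities in (1) gives $\mm'(x)^2\ge ck/d$. Integrating, $I(x)\ge ck\log\big(|x_-|/(4d)\big)$, while $\omega(x)\ge cwd/|x_-|$. The same applies near $x_+$. Elsewhere, $\omega\ge cw$. \qed

We will use two consequences without comment. First, $\int e^{-cI}\le Cw$. Second, as $k\ge k_0$, a fixed power of $w/\omega(x)$ can be absorbed into $e^{-cI(x)}$ by decreasing $c$.

\subsection{Concentration and localization}
Let $J=[u-\ell,u+\ell]$, with $\ell\le K\omega(u)$. Write $\nu=\nu_J$ for the product of the measures that release $\lambda$ and $\lambda'$ during the time intervals corresponding to $J$ in~\eqref{e.rep}. Let $\Ord$ be the event that both ensembles are ordered, so that
$$
\PP=\nu(\,\cdot\,\cap\Ord).
$$
Proposition~\ref{p.mass} applies to both factors, with $4K$ in place of $K$. Under $\nu$, the profile on $J$ is a Brownian bridge of rate two given its endpoint values. We conclude that
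\begin{equation}\label{e.dom}
\begin{gathered}
\text{the $\nu$-law of the increments of $Z$ on $J$ is at most $C$ times that of}\\
\text{Brownian motion of rate two with drift }\big(\mm(u+\ell)-\mm(u-\ell)\big)/(2\ell).
\end{gathered}
\end{equation}
Here $C$ depends on $K$. In particular, $1\le|\nu|\le C$, where $|\nu|$ is the total mass.

From now on, a \emph{window} is an interval $J=[u-4\omega(u),u+4\omega(u)]$, and its \emph{core} is $[u-\omega(u),u+\omega(u)]$. Write $\bar Z=Z-\mm$.

\begin{lemma}\label{l.conc}
Let $J$ be a window. Let $h$ be a step function, or a continuous monotone function on a compact subinterval of $(x_-,x_+)$. Then
$$
\int\exp\Big\{\int h\,d\bar Z\Big\}\,d\nu\le C\exp\Big\{2\int h^2\Big\}.
$$
\end{lemma}
{\bf Proof.} By integration by parts and Fatou's lemma, it suffices to treat step functions supported inside $(x_-,x_+)$. If a probability measure on $\R^d$ has a log-concave density $f$ against the standard Gaussian law, then $\theta\mapsto\log\int f(x)e^{-|x-\theta|^2/2}\,dx$ is concave, by Pr\'ekopa's theorem. This function lies below its tangent at zero. Hence $\log\E e^{\langle\theta,X-\E X\rangle}\le|\theta|^2/2$ when $X$ has the law in question.

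The density defining $\nu$ is a product of Vandermonde factors and the indicator of a convex set. Its finite-dimensional marginals are therefore log-concave relative to the Brownian ones: impose the constraints on finer and finer time grids, and apply Pr\'ekopa's theorem. Let $V=\int h\,dZ$, and let $\hat\E$ be the mean under $\nu/|\nu|$. We obtain
$$
\hat\E\,e^{\theta(V-\hat\E V)}\le e^{\theta^2\|h\|_2^2}\qquad\text{for }\theta\in\R .
$$
Take $\theta=\pm1/\|h\|_2$, and use $\PP\le\nu$ and Jensen's inequality. This gives $|\E V-\hat\E V|\le C\|h\|_2$. Now take $\theta=1$. \qed

The increments of $\bar Z$ are thus sub-Gaussian under $\nu$, and so also under $\PP$. Dyadic chaining gives the first of the next two bounds, and a sum over dyadic blocks gives the second. For $b,z,\beta>0$, with $x+y$ restricted to $[x_-,x_+]$,
\begin{equation}\label{e.chain}
\begin{aligned}
\nu\Big(\sup_{|y|\le b}|\bar Z(x+y)-\bar Z(x)|\ge z\Big)&\le Ce^{-cz^2/b},\\
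\nu\Big(|\bar Z(x+y)-\bar Z(x)|\ge\beta|y|\text{ for some }y\text{ with }|y|\ge b\Big)&\le Ce^{-c\beta^2b}.
\end{aligned}
\end{equation}

Let $z_0$ and $z_1$ be the values of $Z$ at the left and right ends of a window $J$. Let $\Hout$ be the supremum of $Z$ off the interior of $J$, and set $\Theta=\Hout-\min\{z_0,z_1\}\ge0$.

\begin{lemma}\label{l.local}
For $\eta>0$, we have $\int\exp\{-\eta\Theta^2/\omega(u)\}\,d\nu\le C_\eta e^{-I(u)/16}$.
\end{lemma}
{\bf Proof.} If $x_*\in J$, then $I(u)\le C$ and the claim is clear. Otherwise, by symmetry, suppose that the right end $t$ of $J$ is less than $x_*$. On $[t,x_*]$, the function $h=\mm'/4$ decreases to zero. Thus
$$
\int_t^{x_*}h\,dZ=\int_t^{x_*}\big(Z(y)-Z(t)\big)\,(-dh(y))\le h(t)\Theta .
$$
Lemma~\ref{l.conc}, applied to $-h$, gives $\int e^{-h(t)\Theta}\,d\nu\le Ce^{-I(t)/4+I(t)/8}$. Finally,
$$
\eta\Theta^2/\omega(u)\ge h(t)\Theta-h(t)^2\omega(u)/(4\eta).
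$$
By Lemma~\ref{l.mean}(2), both $h(t)^2\omega(u)$ and $|I(t)-I(u)|$ are at most $C(1+I(u)^{2/3})$. \qed

\section{Brownian and Bessel regularity}\label{s.reg}

Here we prove Theorems~\ref{t.brown} and~\ref{t.bessel} by a common argument. To recover $\PP$ from $\nu$, we must discard the configurations in which the top two curves of an ensemble touch. Those whose outermost contact is at distance about $L$ from a base point have mass $O(L^{3/2})$. On these, the profile is still a free bridge within distance $L$, so their density at a much smaller scale $\ell$ is constant up to a linear term and a relative error of order $\ell/L$. These errors are summable over dyadic $L$.

\subsection{Two conditionings}
Fix a window $J$, and apply Brownian scaling so that $\omega(u)=1$. The \emph{exterior data} consist of both ensembles outside $J$, and of their curves of index at least three. We enlarge the exterior data to a collection $\cD$ in one of two ways.

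\emph{The Brownian setting.} Add the value $Z(u)$. The base point is $u$. For a given slope $b$, set $X(x)=Z(u+x)-Z(u)-bx$. Put $\tau_0=\tau_1=4$. Under $\nu$, given $\cD$, the two halves of $X:[-\tau_0,\tau_1]\to\R$ are independent Brownian bridges of rate two started from zero.

\emph{The Bessel setting.} Add the location $m$ and value $H$ of the maximum of $Z$ on $J$, and suppose that $m$ lies in the core. The base point is $m$, and $X(x)=Z(m+x)-H$. The distances $\tau_0$ and $\tau_1$ from $m$ to the ends of $J$ lie in $[3,5]$. Put $y_i=H-z_i>0$. We use the decomposition of a Brownian bridge at its maximum~\cite{PY}. Given $\cD$, the two halves of $-X$ are independent three-dimensional Bessel bridges of rate two from zero to $y_0$ and $y_1$. Given the exterior data, $(m,H)$ has density
\begin{equation}\label{e.palm}
\Pi(m,H)=\frac{y_0y_1\,\varphi_{2\tau_0}(y_0)\,\varphi_{2\tau_1}(y_1)}{\tau_0\tau_1\,\varphi_{16}(y_0-y_1)}\le Cy_0y_1\,e^{-c(y_0^2+y_1^2)}.
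\end{equation}
The inequality holds since $(y_0-y_1)^2\le y_0^2+y_1^2$ and $2\tau_i\le10$.

In both settings, put $Y=1+|X(-\tau_0)|+|X(\tau_1)|$. The \emph{reference law} is that of two-sided Brownian motion of rate two in the first setting, and that of $-\Bes$ in the second. Since each half of $X$ is a Brownian bridge, or minus the norm of a three-dimensional one, for each $\theta>0$ and $L\le1$ we have
\begin{equation}\label{e.moment}
\nu\big[\exp\{\theta\|X\|_L/\sqrt L\}\,\big|\,\cD\big]\le C_\theta e^{C_\theta Y}.
\end{equation}
Here and below, $\nu[\,\cdot\,|\,\cdot\,]$ denotes conditional expectation.

View the curves as functions of the displacement from the base point, and let $g=\lambda_1-\lambda_2$ and $g'=\lambda_1'-\lambda_2'$. Given the exterior data, $Z=\lambda_1+\lambda_1'$ on $J$ is independent of $(\lambda_1-\lambda_1',\lambda_2,\lambda_2')$. Consequently,
$$
g=U+X/2,\qquad g'=U'+X/2,
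$$
where, given $\cD$, each of $U$ and $U'$ is a Brownian bridge of rate $3/2$. Let $\zeta$ be the indicator that $\lambda_2>\lambda_3$ and $\lambda_2'>\lambda_3'$ on $J$. Given $\cD$, the triple $(U,U',\zeta)$ is independent of $X$. Define the outermost contact distance
$$
\Lambda=\max\big\{|x|:\ x\in[-\tau_0,\tau_1],\ \min\{g(x),g'(x)\}\le0\big\},
$$
with $\Lambda=-\infty$ if there is no such $x$. Then $\one_{\Ord}=\zeta\one\{\Lambda=-\infty\}$.

\subsection{The rarity of contact near the base point}

\begin{lemma}\label{l.contact}
In both settings, for $L\le1$,
$$
\nu\big(0\le\Lambda\le L\,\big|\,\cD,X|_{[-L,L]}\big)\le CY^5\big(\|X\|_L+\sqrt L\big)^3 .
$$
\end{lemma}
{\bf Proof.} Put $\rho=\|X\|_L$. We may suppose that $\rho+\sqrt L$ is less than a small absolute constant. By symmetry, it suffices to bound the probability that $g$ is positive off $[-L,L]$ but not everywhere on it. Let $U_0$ and $U_1$ be the endpoint values of $U$, and put $V=|U_0|+|U_1|$. Since $g$ is positive at the ends of $J$, we have $U_i\ge-Y$.

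Condition further on $U|_{[-L,L]}$. In the Brownian setting, $g$ is now a pair of independent Brownian bridges on the two outer intervals. In the Bessel setting, the same is true of $U$, and $U\ge g$. A bridge from $y$ to $y'$, of rate at least one and duration at least two, stays positive with probability at most $y_+y'_+$. So the probability in question is at most
\begin{equation}\label{e.contact}
(V+Y)^2\,\E\Big[(U(-L)+\rho)_+\,(U(L)+\rho)_+\,\one\big\{\min_{[-L,L]}U\le\rho\big\}\Big],
\end{equation}
where the mean is over the bridge $U$ alone.

Let $z=U(0)$. Then $\|U-z\|_L\le L(V+|z|)+\sqrt L\,\Xi$, where $\Xi\ge0$ is independent of $z$ and has a Gaussian tail uniformly in $L$. If the integrand in~\eqref{e.contact} is non-zero, then $|z|\le\rho+\|U-z\|_L$. As $L$ is small, this forces
$$
\rho+|z|+\|U-z\|_L\le Q:=C(\rho+LV+\sqrt L\,\Xi).
$$
The integrand is thus at most $Q^2\one\{|z|\le Q\}$. The variable $z$ is Gaussian, with variance of unit order and mean at least $cV-CY$. Using again that $L$ is small, its density on $[-Q,Q]$ is at most $C\exp\{-c(V-C(Y+\Xi))_+^2\}$. Also, $Q\le C(\rho+\sqrt L)(1+V+\Xi)$. Hence~\eqref{e.contact} is at most
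$$
C(\rho+\sqrt L)^3\,\E\Big[(V+Y+\Xi)^5e^{-c(V-C(Y+\Xi))_+^2}\Big]\le C(\rho+\sqrt L)^3\,Y^5 .\qed
$$

\subsection{Restoring the ordering scale by scale}
For $\ell\le1$, let $F_\cD$ be the density of the measure $\nu(X|_{[-\ell,\ell]}\in\cdot\,,\Ord\mid\cD)$ with respect to the reference law. Let $p_\cD=\nu(\Ord\mid\cD)$ be its mass.

\begin{proposition}\label{p.expand}
We have $F_\cD(f)\le Ce^{CY\|f\|_\ell}$. There are $\cD$-measurable $\kappa_\pm$, with $|\kappa_\pm|\le Ce^{CY}$, such that
$$
\big|F_\cD(f)-p_\cD-\kappa_+f(\ell)-\kappa_-f(-\ell)\big|\le Ce^{CY}\big(\ell+\|f\|_\ell^2\big)
$$
whenever $\ell+\|f\|_\ell^2\le1/2$. In the Bessel setting, $\kappa_\pm=0$.
\end{proposition}
{\bf Proof.} We begin with bridges. On $[0,\ell]$, a $d$-dimensional bridge of rate two from zero to $y$ in time $L>\ell$ has density
\begin{equation}\label{e.kernel}
\Big(\frac L{L-\ell}\Big)^{d/2}\exp\Big\{\frac{|y|^2}{4L}-\frac{|y-r|^2}{4(L-\ell)}\Big\}
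\end{equation}
against Brownian motion, where $r$ is the position at time $\ell$. For a Bessel bridge, take $d=3$ and average over the direction of $r$. When $\ell\le L/2$, \eqref{e.kernel} is at most $Ce^{|y||r|/L}$. Taking $L=\tau_0$ and $L=\tau_1$ proves the first claim, even without the restriction to $\Ord$.

If $\ell+|r|^2\le L/2$, Taylor expansion shows that~\eqref{e.kernel} equals
$$
1+\frac{\langle y,r\rangle}{2L}+O\Big(\frac{\ell+|r|^2}{L}\,e^{C|y|/\sqrt L}\Big).
$$
Averaging over directions removes the linear term. Write $\alpha=\ell+\|f\|_\ell^2$, and let $D_L(f)$ be the conditional density of $X|_{[-\ell,\ell]}$ given $\cD$ and $X$ off $(-L,L)$. For $2\alpha\le L\le1$, we obtain
\begin{equation}\label{e.DL}
D_L(f)=1+\iota\,\frac{X(L)f(\ell)+X(-L)f(-\ell)}{2L}+O\Big(\frac\alpha L\,e^{C\|X\|_L/\sqrt L}\Big),
\end{equation}
where $\iota=1$ in the Brownian setting and $\iota=0$ in the Bessel setting.

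Below, $L$ ranges over powers of two. Put $W_1=\zeta\one\{\Lambda\le1\}$, and $W_L=-\zeta\one\{L<\Lambda\le2L\}$ for $L\le1/2$. For any power of two $L_0\le1$,
\begin{equation}\label{e.telescope}
\one_{\Ord}=\sum_{L_0\le L\le1}W_L-\zeta\one\{0\le\Lambda\le L_0\}.
\end{equation}
The variable $W_L$ is determined by $(U,U',\zeta)$ and by $X$ off $(-L,L)$. So, if $L\ge2\ell$, it contributes $\nu[W_LD_L(f)\mid\cD]$ to $F_\cD(f)$, and $\nu[W_L\mid\cD]$ to $p_\cD$. By Lemma~\ref{l.contact} and~\eqref{e.moment},
\begin{equation}\label{e.WL}
\nu\big[\,|W_L|\,e^{C\|X\|_L/\sqrt L}\,\big|\,\cD\big]\le Ce^{CY}L^{3/2}.
\end{equation}
Define
$$
\kappa_\pm=\iota\sum_{L\le1}\nu[W_LX(\pm L)\mid\cD]/(2L).
$$
By~\eqref{e.WL}, the term indexed by $L$ is $O(e^{CY}L)$, so that the series converges.

Now let $L_0$ be the least power of two that is at least $2\alpha$. By~\eqref{e.DL} and~\eqref{e.WL}, the sum in~\eqref{e.telescope} contributes to $F_\cD(f)-p_\cD$ the amount
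$$
\kappa_+f(\ell)+\kappa_-f(-\ell)+O\Big(e^{CY}\Big(L_0+\alpha\sum_{L\le1}L^{1/2}\Big)\Big).
$$
The error $L_0$ accounts for the terms of $\kappa_\pm$ with $L<L_0$.

It remains to treat the last term in~\eqref{e.telescope}. Its mass is at most $Ce^{CY}L_0^{3/2}$, by Lemma~\ref{l.contact} and~\eqref{e.moment}. By the same lemma and the first paragraph, its density at $f$ is at most
$$
Ce^{CY}\,\nu\big[(\|X\|_{L_0}+\sqrt{L_0})^3\,\big|\,\cD,\,X|_{[-\ell,\ell]}=f\big].
$$
Beyond $\pm\ell$, the process continues as a bridge from $f(\pm\ell)$, and $\|f\|_\ell\le\sqrt{L_0}$. So this is also at most $Ce^{CY}L_0^{3/2}$. Since $L_0\le4\alpha$, the proof is complete. \qed

\subsection{Deriving the two comparisons}

{\bf Proof of Theorem~\ref{t.brown}.} Since $\PP\le\nu$, \eqref{e.dom} for the interval $[u-\ell,u+\ell]$ shows that $F$ exists and is at most $C$. Scale so that $\omega(u)=1$. We may now suppose that $\ell\le1/2$.

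Use the Brownian setting, with $b$ as in the theorem. As $|\mm''|\le C$ on the window, Lemma~\ref{l.conc} shows that $Y$ has a Gaussian tail under $\nu$. Integrating Proposition~\ref{p.expand} over $\cD$ yields constants $|\bar\kappa_\pm|\le C$ such that
$$
F(f)=1+\bar\kappa_+f(\ell)+\bar\kappa_-f(-\ell)+O\big(\ell+\|f\|_\ell^2\big)
$$
when $\ell+\|f\|_\ell^2\le1/2$. This also holds for all other $f$, because $F\le C$. Multiply by $f(\pm\ell)$ and integrate against the Brownian law, to find that $\E X(\pm\ell)=2\ell\bar\kappa_\pm+O(\ell^{3/2})$. But $\E X(\pm\ell)=O(\ell^2)$ by the choice of $b$. Hence $\bar\kappa_\pm=O(\sqrt\ell)$, and the linear terms are $O(\ell+\|f\|_\ell^2)$. \qed

{\bf Proof of Theorem~\ref{t.bessel}.} Almost surely, $M$ is not an endpoint of $[x_-,x_+]$. Indeed, near $x_-$, the first passage value in the definition of $Z$ is at least the increment of $B(\cdot,0)$. The second is independent of it, and is locally absolutely continuous with respect to Brownian motion. So $Z$ immediately exceeds $Z(x_-)$. The case of $x_+$ is symmetric.

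Cover $(x_-,x_+)$ by the cores of countably many windows. Fix one, scale so that $\omega(u)=1$, and use the Bessel setting. The maximum on $J$ is the global one when $H>\Hout$. Thus, for $m$ in the core,
\begin{equation}\label{e.G}
G(m,r)=\int d\nu\int_{\Hout}^\infty\Pi(m,H)\,F_\cD(-r)\,dH,
\end{equation}
where the outer integral is over the exterior data. The density $p(m)$ is given by the same formula, with $p_\cD$ in place of $F_\cD(-r)$.

We have $\ell\le\omega(m)/8\le1/4$. The two bounds in Proposition~\ref{p.expand} together imply that, for all $r$,
$$
|F_\cD(-r)-p_\cD|\le C(\ell+\|r\|_\ell^2)\,e^{CY(1+\|r\|_\ell)}.
$$
Here $Y=1+y_0+y_1$, and $\max\{y_0,y_1\}\ge\Theta$ when $H>\Hout$. So~\eqref{e.palm} gives
$$
\int_{\Hout}^\infty\Pi(m,H)\,e^{CY(1+\|r\|_\ell)}\,dH\le Ce^{C\|r\|_\ell^2}\,e^{-c\Theta^2}.
$$
By Lemma~\ref{l.local} and Lemma~\ref{l.mean}(2), the $\nu$-integral of $e^{-c\Theta^2}$ is at most $Ce^{-cI(m)}$. This bounds both $|G-p|$ and $p$. Undoing the scaling introduces factors of $\omega(u)^{-2}$ and $\omega(u)^{-1}$. We replace these by $w^{-2}$ and $w^{-1}$, using Lemma~\ref{l.mean}(3). \qed

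\section{Near ground states and twin peaks}\label{s.twin}

We first treat rivals that lie beyond the local scale, and prove Theorem~\ref{t.far}. We then combine this with Theorem~\ref{t.bessel} to obtain Theorem~\ref{t.tv}, and close with the Bessel computations needed for Corollary~\ref{c.twin}. For almost every $m$, write $\PP_m=p(m)\,\PP(\,\cdot\mid M=m)$.

\subsection{Rivals beyond the local scale}

\begin{lemma}\label{l.rival}
For $\eta\in(0,1]$ and $\delta>0$,
$$
\PP_m\big(\TP(\eta\,\omega(m),\delta)\big)\le C_\eta\,\delta w^{-3/2}e^{-cI(m)}.
$$
\end{lemma}
{\bf Proof.} Work as in~\eqref{e.G}, with $\omega(u)=1$, and discard the restriction to $\Ord$. If the rival lies outside $J$, then $\Hout<H<\Hout+\delta$. By~\eqref{e.palm}, the integral of $\Pi$ over these $H$ is at most $C\delta e^{-c\Theta^2}$.

Suppose instead that the rival lies in $J$, so that its distance from $m$ is at least $\eta/2$. A Bessel bridge from $r>\delta$ to $y>\delta$, of rate two and duration $\tau$, is a Brownian bridge conditioned to be positive. It stays above $\delta$ with probability
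$$
\frac{1-e^{-(r-\delta)(y-\delta)/\tau}}{1-e^{-ry/\tau}}\ge\frac{(r-\delta)(y-\delta)}{ry}\ge1-\frac\delta r-\frac\delta y ,
$$
by concavity of $z\mapsto1-e^{-z}$. The final bound is trivial if $r$ or $y$ is at most $\delta$. Given $\cD$, the variable $|X(\pm\eta/2)|$ is the norm of a three-dimensional Gaussian vector with variance at least $c\eta$ in each coordinate. So its reciprocal has mean at most $C_\eta$. The conditional probability of a rival in $J$ is thus at most $C_\eta\delta(1+y_0^{-1}+y_1^{-1})$. The factor $y_0y_1$ in~\eqref{e.palm} cancels the singularities, and the integral over $H>\Hout$ is at most $C_\eta\delta e^{-c\Theta^2}$.

Now apply Lemma~\ref{l.local} and undo the scaling, as before. \qed

{\bf Proof of Theorem~\ref{t.far}.} By Brownian scaling, take $w=1$.

\emph{The upper bound.} Since $\omega\le1\le\e$, Lemma~\ref{l.rival} gives the result when $\e$ is less than any given constant, so suppose that $\e$ is large. By the same lemma and Lemma~\ref{l.mean}(1), the values $|m|\ge\e/10$ contribute at most $C\delta e^{-c\Psi(\e)}$.

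Let $|m|<\e/10$. A window whose core contains $m$ lies in $(-\e/4,\e/4)$, while the rival lies at distance at least $\e/2$ from the origin. Hence $\Hout<H<\Hout+\delta$, and the exterior data satisfy
$$
\mathcal E=\Big\{\sup_{x\ge\e/2}Z(x)\ge Z(\e/4)-\delta\Big\}\cup\Big\{\sup_{x\le-\e/2}Z(x)\ge Z(-\e/4)-\delta\Big\}.
$$
Consider the first event, which is empty unless $\e/2\le x_+$. Put $\beta=|\mm'(\e/4)|\ge c\min\{\e,k^{1/3}\}$. By concavity, $\mm(\e/4)-\mm(\e/4+y)\ge\beta y$. Also $\delta\le2\sqrt\e\le\beta\e/8$. So the event forces $\bar Z(\e/4+y)-\bar Z(\e/4)\ge\beta y/2$ for some $y\ge\e/4$. By~\eqref{e.chain} and symmetry, $\nu(\mathcal E)\le Ce^{-c\Psi(\e)}$.

The first paragraph of the proof of Lemma~\ref{l.rival}, followed by Cauchy--Schwarz and Lemma~\ref{l.local}, now gives
$$
\PP_m\big(\TP(\e,\delta)\big)\le C\delta\,\omega(u)^{-3/2}\int_{\mathcal E}e^{-c\Theta^2/\omega(u)}\,d\nu\le C\delta\,e^{-c\Psi(\e)}e^{-cI(m)}.
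$$
Integrate over $m$.

\emph{The lower bound.} Let $h_1$ and $h_2$ be the symmetric tent functions of height one supported on $[-3\e,-\e]$ and $[\e,3\e]$. For $y_1,y_2\ge0$, put $h=y_1h_1+y_2h_2$. Given everything else, the top curves of the two ensembles on $[-3\e,3\e]$ are Brownian bridges conditioned to stay above the second curves. Adding $h/2\ge0$ to each preserves these constraints. By the Cameron--Martin formula, for any measurable $E$,
\begin{equation}\label{e.CM}
\PP(Z\in E)\ge\E\Big[\one\{Z+h\in E\}\exp\Big\{-\tfrac12\int h'\,dZ-\tfrac14\int(h')^2\Big\}\Big].
\end{equation}
For a large absolute constant $K\ge1$, the event
$$
\mathcal G=\Big\{\sup Z-Z(\pm2\e)\le K\e^2\text{ for both signs, and }\Big|\int h_i'\,dZ\Big|\le K\e\text{ for }i=1,2\Big\}
$$
has probability at least $1/2$. Indeed, $|\mm''|\le C$ on $[-3\e,3\e]$, so the means of $Z(x_*)-Z(\pm2\e)$ and $\int h_i'\,dZ$ are $O(\e^2)$ and $O(\e)$. Their fluctuations are controlled by Lemma~\ref{l.conc}. Moreover, $\sup Z-Z(x_*)$ is tight by~\eqref{e.chain}, since $\mm(x_*)-\mm(x)\ge c|x-x_*|-C$.

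Take $y_1=2K\e^2$ and $y_2\in[0,3K\e^2]$. On $\mathcal G$, the exponential in~\eqref{e.CM} is at least $e^{-C\e^3}$. Let $S_1$ and $S_2(y_2)$ be the maxima of $Z+h$ on the supports of $h_1$ and $h_2$. On $\mathcal G$,
$$
S_2(0)\le\sup Z\le S_1-K\e^2\le S_1-\delta,\qquad S_2(3K\e^2)\ge\sup Z+2K\e^2\ge S_1 .
$$
The function $S_2$ is $1$-Lipschitz. So the set of $y_2$ with $S_1-\delta<S_2(y_2)<S_1$ has Lebesgue measure at least $\delta$. For such $y_2$, the function $Z+h$ is maximized in $[-3\e,-\e]$ and comes within $\delta$ of its maximum in $[\e,3\e]$. Averaging~\eqref{e.CM} over $y_2$ gives
$$
\PP\big(\TP(\e,\delta)\big)\ge\frac{\delta}{6K\e^2}\,e^{-C\e^3},
$$
as required. \qed

\subsection{The Bessel approximation on the whole line}
By Pitman's theorem~\cite{Pit}, $\inf_{x\ge\e}\Bes(x)$ has the law of the maximum on $[0,\e]$ of Brownian motion of rate two. The two halves of $\Bes$ are independent, so
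\begin{equation}\label{e.pitman}
\PP\Big(\inf_{|x|\ge\e}\Bes(x)<\delta\Big)=1-\operatorname{erfc}\Big(\frac\delta{2\sqrt\e}\Big)^2 .
\end{equation}
We also need a weighted bound.

\begin{lemma}\label{l.hit}
There is $\eta_0>0$ such that, for $\delta^2\le\ell$,
$$
\E\Big[\exp\{\eta_0\|\Bes\|_{2\ell}^2/\ell\}\,;\ \inf_{\ell\le|x|\le2\ell}\Bes(x)<\delta\Big]\le C\delta/\sqrt\ell .
$$
\end{lemma}
{\bf Proof.} By scaling, take $\ell=1$. By independence of the two halves, it suffices to treat $x\ge0$. Let $\Bes^*(x)=\sup_{[0,x]}\Bes$, and let $T$ be the first time from one onward at which $\Bes\le\delta$. Given the past at time $T$, the supremum over the next unit of time has a Gaussian tail. Also, with probability at least $c$, the process stays below $2\delta$ during $[T,T+\delta^2]$. For small $\eta_0$, the strong Markov property thus gives
$$
\E\big[e^{\eta_0\Bes^*(2)^2};T\le2\big]\le C\,\E\big[e^{\eta_0\Bes^*(T)^2};T\le2\big]\le C\delta^{-2}\int_1^3\E\big[e^{\eta_0\Bes^*(x)^2};\Bes(x)\le2\delta\big]\,dx .
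$$
The event $\{\Bes(x)\le2\delta\}$ has probability at most $C\delta^3$. Given $\Bes(x)\le2$, the supremum $\Bes^*(x)$ is that of the norm of a three-dimensional bridge with bounded endpoints, and has a Gaussian tail. So the integrand is at most $C\delta^3$. \qed

{\bf Proof of Theorem~\ref{t.tv}.} For~\eqref{e.tv}, it suffices to show that, for almost every $m$,
\begin{equation}\label{e.goal}
\big|\PP_m(R\wedge\delta\in E)-p(m)\,\PP(\Bes\wedge\delta\in E)\big|\le C\delta w^{-3/2}e^{-cI(m)}.
\end{equation}
Fix a small absolute constant $\eta$, and let $\ell_1$ be the greatest power of two that is at most $\eta\,\omega(m)$. If $\delta^2>\ell_1$, then \eqref{e.goal} follows from the bound on $p(m)$. Otherwise, let $\ell_0\le\ell_1$ be the least power of two that is at least $\delta^2$.

For $\ell\in(0,\infty]$, let $\Phi_\ell(r)$ be the indicator that $E$ contains the function equal to $r\wedge\delta$ on $[-\ell,\ell]$ and to $\delta$ elsewhere. With $\ell$ ranging over powers of two,
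$$
\Phi_\infty=\Phi_{\ell_0}+\sum_{\ell_0\le\ell<\ell_1}(\Phi_{2\ell}-\Phi_\ell)+(\Phi_\infty-\Phi_{\ell_1}).
$$
For each term, we compare its integral at $R$ under $\PP_m$ with $p(m)$ times its mean at $\Bes$.

By Theorem~\ref{t.bessel}, the discrepancy for the first term is at most $Cw^{-2}e^{-cI(m)}\ell_0$, and $\ell_0\le C\delta\sqrt w$.

The term $\Phi_{2\ell}-\Phi_\ell$ depends only on $r|_{[-2\ell,2\ell]}$. It vanishes unless $r(x)<\delta$ for some $x$ with $\ell<|x|\le2\ell$. As $\eta$ is small,
$$
\big(2\ell+\|r\|_{2\ell}^2\big)\exp\big\{C\|r\|_{2\ell}^2/\omega(m)\big\}\le C\ell\exp\big\{\eta_0\|r\|_{2\ell}^2/\ell\big\}.
$$
By Theorem~\ref{t.bessel} and Lemma~\ref{l.hit}, the discrepancy is at most $Cw^{-2}e^{-cI(m)}\delta\sqrt\ell$. The sum of $\sqrt\ell$ over these scales is at most $C\sqrt w$.

The last term vanishes unless $r(x)<\delta$ for some $x$ with $|x|>\ell_1$. This event is bounded under $\PP_m$ by Lemma~\ref{l.rival}. For $\Bes$, it has probability at most $C\delta/\sqrt{\ell_1}$, by~\eqref{e.pitman}. Both contributions are at most the right-hand side of~\eqref{e.goal}. This proves~\eqref{e.tv}, and with it the upper bound in~\eqref{e.tvsharp}.

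For the lower bound, let $K\ge1$. The event $\TP(Kw,\delta)$ is determined by $R\wedge\delta$. By Theorem~\ref{t.far}, its probability is at most $C\delta w^{-1/2}e^{-cK}$. By~\eqref{e.pitman}, its Bessel counterpart has probability at least $c\,\delta w^{-1/2}K^{-1/2}$. Choose $K$ to be a large absolute constant. \qed

\subsection{The twin peaks constant}

{\bf Proof of Corollary~\ref{c.twin}: (1).} Combine~\eqref{e.tv} with~\eqref{e.pitman}.

{\bf (2).} Suppose first that $\ell\le w$. The event $\NT(\e,\ell,\sigma)$ is determined by $R\wedge\delta$ for $\delta=\sigma\sqrt\ell$. By~\eqref{e.tv}, we may replace $R$ by $\Bes$ at a cost of $O(\sigma)$.

Let $W(x)=\sigma\sqrt x/\Bes(x)$ and $T=\inf\{x\ge\e:W(x)>1\}$, and put $q=\PP(T\le\ell)$. The Bessel probability that we seek is $2q-q^2$. The process $1/\Bes$ is a local martingale on $[\e,\infty)$, and $\E[1/\Bes(x)]=(\pi x)^{-1/2}$. By It\^o's formula and optional stopping,
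$$
\E\big[W(T\wedge\ell)\wedge1\big]=\E\big[W(\e)\wedge1\big]+\E\int_\e^{T\wedge\ell}\frac{\sigma\,dx}{2\sqrt x\,\Bes(x)} .
$$
Since $\E W(x)=\sigma/\sqrt\pi$, the left-hand side is $q+O(\sigma)$, and the first right-hand term is $O(\sigma)$. The mean of the integral over the whole of $[\e,\ell]$ is $\sigma S/(2\sqrt\pi)$. In particular, $q\le C\sigma(1+S)$.

The mean of $1/\Bes$ is greatest when the process starts from zero. By the strong Markov property, the mean of the integral over $[T\wedge\ell,\ell]$ is therefore at most
$$
q\sup_{t\in[\e,\ell]}\int_t^\ell\frac{\sigma\,dx}{2\sqrt{\pi x(x-t)}}\le Cq\sigma(1+S).
$$
Hence $q=\sigma S/(2\sqrt\pi)+O(\sigma+\sigma^2S^2)$, which gives the stated formula. The bound involving $\cU$ follows from~\eqref{e.tv}, from $q\le C\sigma(1+S)$, and from the bound on $p$, since $\int_\cU e^{-cI}\le Cw\sup_\cU e^{-cI/2}$.

Now let $\ell>w$. Put $\e_j=2^jw$ and $\delta_j=\sigma\sqrt{2\e_j}$. Then
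$$
\NT(\e,w,\sigma)\subseteq\NT(\e,\ell,\sigma)\subseteq\NT(\e,w,\sigma)\cup\bigcup_{j\ge0}\TP(\e_j,\delta_j).
$$
By Theorem~\ref{t.far} and Lemma~\ref{l.rival},
$$
\PP\big(M\in\cU,\,\TP(\e_j,\delta_j)\big)\le C\sigma2^{j/2}\min\Big\{e^{-c2^j},\ \sup_\cU e^{-cI}\Big\}.
$$
Bound the minimum by the geometric mean, and sum over $j$. The total is at most $C\sigma\sup_\cU e^{-cI/2}$, and both assertions follow. \qed

\begin{thebibliography}{99}
\bibitem{AGZ} G.~W. Anderson, A.~Guionnet and O.~Zeitouni. \emph{An Introduction to Random Matrices}. Cambridge University Press, 2010.
\bibitem{Bha} M.~Bhatia. Geodesic switches and exceptional times in dynamical Brownian last passage percolation. arXiv:2510.27589.
\bibitem{CHH} J.~Calvert, A.~Hammond and M.~Hegde. Brownian structure in the KPZ fixed point. arXiv:1912.00992.
\bibitem{CH} I.~Corwin and A.~Hammond. Brownian Gibbs property for Airy line ensembles. \emph{Invent. Math.} 195 (2014), 441--508.
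\bibitem{CHHM} I.~Corwin, A.~Hammond, M.~Hegde and K.~Matetski. Exceptional times when the KPZ fixed point violates Johansson's conjecture on maximizer uniqueness. arXiv:2101.04205.
\bibitem{Dau} D.~Dauvergne. Wiener densities for the Airy line ensemble. arXiv:2302.00097.
\bibitem{DSV} D.~Dauvergne, S.~Sarkar and B.~Vir\'ag. Three-halves variation of geodesics in the directed landscape. arXiv:2010.12994.
\bibitem{GH} S.~Ganguly and A.~Hammond. The geometry of near ground states in Gaussian polymer models. arXiv:2010.05836.
\bibitem{GH2} S.~Ganguly and A.~Hammond. Stability and chaos in dynamical last passage percolation. arXiv:2010.05837.
\bibitem{Ham} A.~Hammond. Brownian regularity for the Airy line ensemble, and multi-polymer watermelons in Brownian last passage percolation. arXiv:1609.02971.
\bibitem{OY} N.~O'Connell and M.~Yor. A representation for non-colliding random walks. \emph{Electron. Commun. Probab.} 7 (2002), 1--12.
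\bibitem{Pit} J.~W. Pitman. One-dimensional Brownian motion and the three-dimensional Bessel process. \emph{Adv. Appl. Probab.} 7 (1975), 511--526.
\bibitem{PY} J.~Pitman and M.~Yor. Decomposition at the maximum for excursions and bridges of one-dimensional diffusions. In \emph{It\^o's Stochastic Calculus and Probability Theory}, Springer, 1996, 293--310.
\bibitem{Pre} A.~Pr\'ekopa. On logarithmic concave measures and functions. \emph{Acta Sci. Math. (Szeged)} 34 (1973), 335--343.
\bibitem{TS} P.~Tassopoulos and S.~Sarkar. Radon--Nikodym derivative of inhomogeneous Brownian last passage percolation. arXiv:2509.19414.
\bibitem{Wu} X.~Wu. Applications of optimal transport to Dyson Brownian motions and beyond. arXiv:2412.17389.
\end{thebibliography}

\end{document}
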